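\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
\Large\bf
A short proof of the phase transition for the bottom singular vector of rectangular random matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\begin{center}
\begin{minipage}{0.8\textwidth}
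Let $X$ be an $N\times n$ matrix with $N/n\to\sa>1$ and with i.i.d.\ entries whose tails are of order $t^{-\alpha}$. Bao, Lee and Xu proved that the bottom singular vector of $X$ is localized on $O(n/\log n)$ coordinates for $\alpha<2$ and has localization length of order $n$ for $\alpha>2$. We give a short, elementary proof of both statements. Its main step, common to the two phases, is to average the function $\prod_i(1+(Xw)_i^2)^{-1}$ over a small cube and apply Jensen's inequality. The proof uses no net, no operator norm estimate and no prior result of random matrix theory. It also removes the symmetry assumption on the entries and improves the probability bounds.
\end{minipage}
\end{center}

\vspace{2ex}
\section{Introduction}

How many coordinates are needed to hold most of the mass of a singular vector of a large random matrix? For a Gaussian matrix a positive fraction of them is needed, since the vector is uniform on the sphere. Heavy tails can change the answer. At the top of the spectrum the reason is visible: a very large entry attracts a singular vector to its own position. At the bottom the matter is more delicate, because
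\[
s_{\min}(X)=\min_{\|v\|_2=1}\|Xv\|_2
\]
can be small either because some columns of $X$ are short or because many columns nearly cancel.

A minimizer $\uu$ of this problem is called a \emph{bottom singular vector}. For tall matrices with i.i.d.\ symmetric entries of tail index $\alpha$, Bao, Lee and Xu \cite{BLX} showed that $\uu$ is localized when $\alpha<2$ and delocalized when $\alpha>2$. Both statements require a lower bound on $\|Xv\|_2$ that is uniform over a large set of vectors $v$. The operator norm of $X$ is too large for a direct net argument, and \cite{BLX} overcomes this by a separate argument in each phase.

The purpose of this paper is to derive both lower bounds from one averaging inequality, whose proof takes a few lines. We first state the results; the idea is explained in Section~\ref{sec:strategy}.

\subsection{Results}

\begin{definition}[The model]\label{def:model}
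Fix $\sa>1$ and a real random variable $\xi$. Put $N=\lceil\sa n\rceil$, and let $X=(x_{ij})$ be the $N\times n$ matrix of independent copies of $\xi$. We say that $\xi$ has \emph{tail index} $\alpha>0$ if there are $C_\ell,C_u,T_0>0$ with
\begin{equation}\label{eq:tail}
C_\ell t^{-\alpha}\le\prob\{|\xi|>t\}\le C_ut^{-\alpha}\qquad\text{for all }t\ge T_0.
\end{equation}
\end{definition}

We list the singular values of $X$ in \emph{increasing} order, $\sigma_1\le\dots\le\sigma_n$. We write $\uu^{(k)}$ for a unit right singular vector belonging to $\sigma_k$, so that $\uu=\uu^{(1)}$. If a singular value is multiple, the statements hold for every choice of the vector. The restriction of a vector $v$ to a set $I\subset[n]=\{1,\dots,n\}$ is denoted by $v_I$. As in the statements of \cite{BLX}, the model is fixed first, so constants may depend on $\sa$ and on the law of $\xi$.

The first result is the localization theorem \cite[Theorem 1.4]{BLX}. There $\xi$ is assumed symmetric and the failure probability is $O(n^{-K})$.

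\begin{theorem}\label{thm:loc}
Let $\xi$ have tail index $\alpha\in(0,2)$. For each $\delta\in(0,1)$ there is $c>0$ such that, for all large $n$, the set
\[
\hat I=\Big\{j\in[n]:|\uu_j|>\sqrt{\frac{c\log n}{n}}\Big\}
\]
satisfies $\|\uu_{\hat I}\|_2\ge\sqrt{1-\delta}$ with probability at least $1-3\exp(-\sqrt n/16)$.
\end{theorem}

Since $\uu$ is a unit vector, $|\hat I|\le n/(c\log n)$. The same proof covers the neighbouring singular vectors.

\begin{theorem}\label{thm:lock}
Let $\xi$ have tail index $\alpha\in(0,2)$. For each $\delta\in(0,1)$ there is $c>0$ with the following property. If $n$ is large and $1\le d\le\log n$, then with probability at least $1-3\exp(-ne^{-d}/16)$,
\[
\sum_{j:\ |\uu^{(k)}_j|\le\sqrt{cd/n}}|\uu^{(k)}_j|^2\le\delta
\qquad\text{for all }k\le ne^{-d}/8.
\]
\end{theorem}

\begin{remark}
The choice $d=\mathfrak b\log n$, with $\mathfrak b\in(0,1/2)$, includes all $k=O(n^{1-2\mathfrak b})$ and gives \cite[Theorem 1.8]{BLX}. More generally, for every $k=o(n)$ the vector $\uu^{(k)}$ is localized on $O(n/\log(n/k))$ coordinates with probability tending to one: take $d=\frac12\log(n/k)$.
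\end{remark}

On the other side of the transition, only the first two moments of $\xi$ matter.

\begin{theorem}\label{thm:deloc}
Suppose that $\E\xi=0$ and $\E\xi^2=1$. There are $\eps_0,\delta_0,\beta\in(0,1/2)$ and $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$,
\[
\|\uu^{(k)}_I\|_2\ge\delta_0
\qquad\text{for all }k\le\beta n\text{ and all }I\subset[n]\text{ with }|I|\ge(1-\eps_0)n.
\]
\end{theorem}

\begin{remark}
A symmetric $\xi$ with tail index $\alpha>2$ and $\E\xi^2=1$ satisfies these hypotheses. Hence Theorem~\ref{thm:deloc} contains \cite[Theorem 1.10 and Corollary 1.11]{BLX}, which treat $k=1$ and $k=o(n)$ with failure probability $O(n^{-K})$.
\end{remark}

\subsection{Related works}

The proof in \cite{BLX} is the only earlier proof of this transition that we know. For $\alpha<2$ it adapts Tikhomirov's method \cite{Tik16} to a sparse truncation of $X$. That involves a net of sparse vectors, conditioning on the positions of the large entries, Rogozin's inequality, a small ball estimate for projections based on \cite{RV15}, and Seginer's norm bound \cite{Seg}. For $\alpha>2$ it follows an idea from no-gaps delocalization \cite{RV16}, and relies on edge estimates for sample covariance matrices \cite{DY,HLS}, Tikhomirov's truncation theorem \cite{Tik15}, and a deviation bound of Feldheim and Sodin \cite{FS}. None of these inputs is needed here. We do keep two ideas from \cite{BLX}: a set of vectors is excluded by showing that $\|Xv\|_2>\sigma_k$ on it, and short columns bound $\sigma_k$ from above when $\alpha<2$.

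Han \cite{Han} later determined $s_{\min}(X)$ for $\alpha<2$ up to a power of $\log n$. That paper also reproves the upper bound of \cite{BLX} on $s_{\min}(X)$ by applying Markov's inequality conditionally to one column. Proposition~\ref{prop:short} is this argument, with a trace bound added to reach $\sigma_k$.

Lemma~\ref{lem:avg} is an instance of PAC-Bayesian smoothing. This method was applied to lower tails of sample covariance matrices by Oliveira \cite{Oli}, following Audibert and Catoni \cite{AC}, and then by Mourtada \cite{Mou}. Those results assume at least a finite second moment. Livshyts \cite{Liv} also avoids the operator norm through a centred random perturbation, namely random rounding, and our quantity $D_r$ plays the part of her regularized Hilbert--Schmidt norm. What is specific to the present argument is that we smooth $\log(1+y^2)$ instead of $y^2$. The cost of smoothing is then a product over the entries of $X$, which is easy to estimate for every tail index.

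The remaining ingredients are classical. The link between stable tails and the $\ell^\alpha$-norm underlies the embeddings of Johnson and Schechtman \cite{JS} and of Friedland and Gu\'edon \cite{FG}; Proposition~\ref{prop:alpha} is a one-sided estimate of that kind. Lemma~\ref{lem:fourier} is a form of Esseen's Fourier argument \cite{Ess}. Proposition~\ref{prop:det} uses the well-known second moment of a random determinant; see \cite{Dem,For}.

\subsection{Notation}

For $p>0$ we put $\|v\|_p=(\sum_j|v_j|^p)^{1/p}$, also when $p<1$. The rows of $X$ are $X_1,\dots,X_N$, and $\varphi(t)=\E e^{\mathrm{i}t\xi}$. We write $\vol$ for Lebesgue measure on $\R^n$, and $y_+=\max\{y,0\}$. The letter $C$ stands for a constant that depends only on $\sa$ and the law of $\xi$, and may change from one occurrence to the next. Throughout, $n$ is sufficiently large.

\section{Proof Strategy}\label{sec:strategy}

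For $w\in\R^n$ and $r>0$, define
\begin{equation}\label{eq:defs}
F(w)=\prod_{i=1}^N\frac1{1+\langle X_i,w\rangle^2},\qquad
\psi(w)=\E\frac1{1+\langle X_1,w\rangle^2},\qquad
D_r=\prod_{i=1}^N\prod_{j=1}^n(1+r^2x_{ij}^2),
\end{equation}
and let $Q_r=[-r,r]^n$. By Jensen's inequality, the mean of $F$ over the cube $v+Q_r$ is at least $e^{-\|Xv\|_2^2}/D_r$. So a single vector $v$ in a set $V$ with $\|Xv\|_2$ small makes the integral of $F$ over $W=V+Q_r$ large. The expectation of that integral is $\int_W\psi^N$, and Markov's inequality gives
\begin{equation}\label{eq:avg}
\prob\Big\{\min_{v\in V}\|Xv\|_2^2\le sN\Big\}
\le\prob\{D_r>e^{bN}\}+\frac{\vol W}{\vol Q_r}\Big(e^{s+b}\sup_W\psi\Big)^N,\qquad s,b\ge0.
\end{equation}
This is Lemma~\ref{lem:avg}. The function $\psi$ is controlled by the behaviour of $\varphi$ near zero. If $|\varphi(t)|\le e^{-\gamma|t|^p}$ for $|t|\le t_0$, then Lemma~\ref{lem:fourier} says that
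\begin{equation}\label{eq:fourier}
\psi(w)\le\int_0^\infty\exp\big(-t-\gamma t^p\|w\|_p^p\big)\,dt+e^{-t_0/\|w\|_\infty}.
\end{equation}
The two lemmas are proved in Section~\ref{sec:lemmas}, which can be read first. The two phases correspond to $p=\alpha$ and $p=2$.

For $\alpha<2$ we take vectors with $\|v\|_\alpha=L$. The volume ratio in \eqref{eq:avg} is then at most $(CL)^n$, while $\psi^N\le(C/L)^N$. Since $N\ge\sa n$, the second factor wins for large $L$. This yields $\|\uu\|_\alpha\le C(1+\sigma_1/\sqrt N)$. One short column makes the right side $O((n/\log n)^{1/\alpha-1/2})$, and a unit vector with such a small $\ell^\alpha$-norm is localized.

For finite variance we take vectors with small $\ell^1$-norm. Now $W$ is hardly larger than $Q_r$ on the exponential scale, and \eqref{eq:avg} shows that $\|Xv\|_2^2$ cannot be much less than $N\|v\|_2^2$. A determinant computation shows that $\sigma_1^2/N$ is bounded away from $1$ from above. Hence $\|\uu\|_1$ is of order $\sqrt n$, which means that $\uu$ is delocalized.

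\section{Localization for $\alpha\in(0,2)$}

In this section $\xi$ has tail index $\alpha\in(0,2)$. We enlarge $C_u$ so that $C_u\ge T_0^\alpha$. The upper bound in \eqref{eq:tail} then holds for all $t>0$.

\begin{proposition}\label{prop:alpha}
There is a constant $L$ such that, with probability at least $1-2e^{-N}$,
\begin{equation}\label{eq:alpha}
\|v\|_\alpha\le\frac{L}{\sqrt N}\|Xv\|_2+L^2\|v\|_\infty\qquad\text{for all }v\in\R^n.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:alpha}}

We first translate the two tail bounds into the form in which they are used.

\begin{lemma}\label{lem:tails}
There are $\gamma,t_0>0$ such that $|\varphi(t)|\le e^{-\gamma|t|^\alpha}$ for $|t|\le t_0$. Moreover, $\E(1+r^2\xi^2)^{\alpha/4}\le1+Cr^\alpha$ for all $r>0$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $C_\ell\theta^{-\alpha}\ge C_u+1$, and let $\xi'$ be an independent copy of $\xi$. For small $t>0$, \eqref{eq:tail} gives $\prob\{\theta<t|\xi|\le1\}\ge t^\alpha$ and $\prob\{t|\xi'|\le\theta/2\}\ge1/2$. If both events occur, then $\theta/2\le t|\xi-\xi'|\le3/2$. Therefore
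\[
1-|\varphi(\pm t)|^2=\E\big[1-\cos(t(\xi-\xi'))\big]\ge\tfrac12\big(1-\cos(\theta/2)\big)t^\alpha,
\]
which implies the first claim. For the second, put $h(y)=(1+y^2)^{\alpha/4}$. Then
\[
\E h(r|\xi|)=1+\int_0^\infty h'(y)\,\prob\{|\xi|>y/r\}\,dy\le1+C_ur^\alpha\int_0^\infty h'(y)y^{-\alpha}\,dy.
\]
The last integrand is $O(y^{1-\alpha})$ at zero and $O(y^{-1-\alpha/2})$ at infinity, so the integral is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alpha}]
Let $L\ge4^{1/\alpha}$ be a constant to be fixed at the end; the constants $C$ below do not depend on it. Put
\[
r=n^{-1/\alpha},\qquad V=\{v:\|v\|_\alpha=L,\ \|v\|_\infty\le1/L\},\qquad W=V+Q_r.
\]
Each $z\in Q_r$ has $\|z\|_\alpha\le1$, and $|x+y|^\alpha\le2|x|^\alpha+2|y|^\alpha$ for real $x,y$. Hence, for large $n$,
\begin{equation}\label{eq:W}
L^\alpha/4\le\|w\|_\alpha^\alpha\le4L^\alpha
\quad\text{and}\quad\|w\|_\infty\le2/L\qquad\text{for all }w\in W.
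\end{equation}

We estimate the three quantities in \eqref{eq:avg}. First, \eqref{eq:fourier} applies with $p=\alpha$ by Lemma~\ref{lem:tails}, and \eqref{eq:W} gives
\[
\sup_W\psi\le\int_0^\infty e^{-\gamma(Lt)^\alpha/4}\,dt+e^{-t_0L/2}\le\frac CL.
\]
Second, by the upper bound on $\|w\|_\alpha$ in \eqref{eq:W},
\[
\vol W\le\int_{\R^n}e^{4n-n\|w\|_\alpha^\alpha/L^\alpha}\,dw
=\Big(e^4Lr\int_\R e^{-|t|^\alpha}dt\Big)^n\le(CL)^n\vol Q_r.
\]
Third, independence and Lemma~\ref{lem:tails} give $\E D_r^{\alpha/4}\le(1+C/n)^{Nn}\le e^{CN}$. By Markov's inequality there is a constant $b$, independent of $L$, with $\prob\{D_r>e^{bN}\}\le e^{-N}$.

Now use \eqref{eq:avg} with $s=1$. Since $n\le N/\sa$,
\[
\prob\Big\{\min_{v\in V}\|Xv\|_2^2\le N\Big\}
\le e^{-N}+(CL)^n(C/L)^N\le e^{-N}+\big(CL^{1/\sa-1}\big)^N.
\]
As $\sa>1$, we can fix $L$ so that the right side is at most $2e^{-N}$.

Outside this event, take any $v\ne0$ and put $v'=Lv/\|v\|_\alpha$. Either $\|v'\|_\infty>1/L$, or $v'\in V$ and so $\|Xv'\|_2>\sqrt N$. Each alternative implies \eqref{eq:alpha}.
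\end{proof}

\subsection{Upper bound for the small singular values}

\begin{proposition}\label{prop:short}
Let $1\le d\le\log n$ and $m=ne^{-d}$. With probability at least $1-e^{-m/16}$,
\[
\sigma_k\le C\sqrt N\,(n/d)^{1/\alpha-1/2}\qquad\text{for all }k\le m/8.
\]
\end{proposition}

\begin{proof}
Put $T=(2C_uN/d)^{1/\alpha}$, so that $\prob\{|\xi|>T\}\le d/(2N)\le1/2$. All entries of a given column lie in $[-T,T]$ with probability at least $(1-d/(2N))^N\ge e^{-d}$. Conditionally on this event, the expected squared length of the column is
\[
N\,\E\big[\xi^2\,\big|\,|\xi|\le T\big]\le2N\int_0^T2t\,\prob\{|\xi|>t\}\,dt\le\frac{R^2}2,
\qquad\text{where }R^2=\frac{8C_u}{2-\alpha}NT^{2-\alpha}.
\]
By Markov's inequality, each column has length at most $R$ with probability at least $e^{-d}/2$. The number $B$ of such columns is binomial with mean $\mu\ge m/2$. Chernoff's bound $\prob\{B<\mu/2\}\le e^{-\mu/8}$ shows that $B\ge m/4$ with probability at least $1-e^{-m/16}$.

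On this event let $k\le m/8$, and form a matrix $Y$ from $2k$ of these columns. The $2k$ eigenvalues of $Y^{\mathsf T}Y$ are nonnegative and sum to at most $2kR^2$, so the $k$-th smallest is at most $2R^2$. Since $Y^{\mathsf T}Y$ is a principal submatrix of $X^{\mathsf T}X$, interlacing gives $\sigma_k^2\le2R^2$. Inserting the value of $T$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:loc} and Theorem \ref{thm:lock}}

\begin{proof}[Proof of Theorem \ref{thm:lock}]
The conclusions of Propositions~\ref{prop:alpha} and~\ref{prop:short} hold together with probability at least $1-3\exp(-ne^{-d}/16)$. Assume that they do, and let $u=\uu^{(k)}$ with $k\le ne^{-d}/8$. Since $\|Xu\|_2=\sigma_k$ and $\|u\|_\infty\le1$,
\[
\|u\|_\alpha^\alpha\le\big(L\sigma_k/\sqrt N+L^2\big)^\alpha\le C_1(n/d)^{1-\alpha/2}
\]
for a constant $C_1$. Consequently,
\[
\sum_{j:\ |u_j|\le\sqrt{cd/n}}u_j^2\le\Big(\frac{cd}n\Big)^{1-\alpha/2}\|u\|_\alpha^\alpha\le C_1c^{1-\alpha/2}.
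\]
This equals $\delta$ for $c=(\delta/C_1)^{2/(2-\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Take $d=\frac12\log n$ and $k=1$ in Theorem~\ref{thm:lock}, and replace $c$ by $c/2$.
\end{proof}

\section{Delocalization for $\alpha>2$}

In this section we assume only that $\E\xi=0$ and $\E\xi^2=1$. Theorem~\ref{thm:deloc} follows by comparing the next two propositions.

\begin{proposition}\label{prop:det}
There is $\beta\in(0,1/4)$, depending only on $\sa$, such that
\[
\prob\big\{\sigma_{\lfloor\beta n\rfloor}^2\ge e^{-1/(6\sa)}N\big\}\le e^{-n/(16\sa)}.
\]
\end{proposition}

\begin{proof}
Put $k=\lfloor\beta n\rfloor$ and $m=n-k\ge3n/4$. Let $S$ be the $m$-th elementary symmetric polynomial in $\sigma_1^2,\dots,\sigma_n^2$. Then $S\ge\sigma_{k+1}^2\cdots\sigma_n^2\ge\sigma_k^{2m}$. By the Cauchy--Binet formula, $S$ is the sum of the squared determinants of all $m\times m$ submatrices of $X$. Each of these determinants has second moment $m!$, because the terms of its permutation expansion are orthonormal in $L^2$. Thus
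\[
\E S=\binom nm\binom Nm m!=\binom nkN^m\prod_{j=0}^{m-1}\Big(1-\frac jN\Big)
\le\binom nkN^me^{-m(m-1)/(2N)}.
\]
For large $n$ we have $(m-1)/(2N)\ge1/(3\sa)$. Markov's inequality therefore bounds the probability in question by
\[
\binom nke^{-m/(6\sa)}\le(e/\beta)^{\beta n}e^{-n/(8\sa)}.
\]
It suffices to choose $\beta$ with $\beta\log(e/\beta)\le1/(16\sa)$.
\end{proof}

\begin{proposition}\label{prop:l1}
For each $\eta\in(0,1/8)$ there are $\eps,c\in(0,1)$ such that, with probability at least $1-2e^{-cN}$,
\[
\|Xv\|_2^2>(1-8\eta)N\qquad\text{whenever }\|v\|_2=1\text{ and }\|v\|_1\le\eps\sqrt n.
\]
\end{proposition}

\begin{proof}
Since $\varphi(t)=1-t^2/2+o(t^2)$, the bound \eqref{eq:fourier} applies with $p=2$, $\gamma=(1-\eta)/2$ and some $t_0>0$. Using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $\|w\|_\infty\le\|w\|_2$, we obtain
\[
\psi(w)\le1-(1-\eta)\|w\|_2^2+3\|w\|_2^4+e^{-t_0/\|w\|_2}.
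\]
Hence there is $\rho\in(0,1)$, independent of $n$, such that
\begin{equation}\label{eq:psi2}
\psi(w)\le\exp\big(-(1-2\eta)\|w\|_2^2\big)\qquad\text{whenever }\|w\|_2\le2\rho.
\end{equation}
Put $c=\eta\rho^2$ and $\eps=\eta c^2/4$, and let
\[
r=\eta\rho/\sqrt n,\qquad V=\{v:\|v\|_2=\rho,\ \|v\|_1\le\eps\rho\sqrt n\},\qquad W=V+Q_r.
\]

We again estimate the three quantities in \eqref{eq:avg}. First, each $w\in W$ has $(1-\eta)\rho\le\|w\|_2\le2\rho$. As $(1-2\eta)(1-\eta)^2\ge1-4\eta$, \eqref{eq:psi2} gives
\[
\sup_W\psi\le e^{-\rho^2+4c}.
\]
Second, if $w\in v+Q_r$ with $v\in V$, then $\sum_j(|w_j|/r-1)_+\le\|v\|_1/r\le c^2n/4$. Therefore
\[
\vol W\le\int_{\R^n}\exp\Big(\frac{cn}2-\frac2c\sum_j\Big(\frac{|w_j|}r-1\Big)_+\Big)\,dw
=e^{cn/2}(2r)^n\Big(1+\frac c2\Big)^n\le e^{cn}\vol Q_r.
\]
Third, $\E D_r=(1+r^2)^{Nn}\le e^{\eta^2\rho^2N}\le e^{cN}$, so that $\prob\{D_r>e^{2cN}\}\le e^{-cN}$.

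Now \eqref{eq:avg}, with $b=2c$ and $s=\rho^2-8c=(1-8\eta)\rho^2$, yields
\[
\prob\Big\{\min_{v\in V}\|Xv\|_2^2\le(1-8\eta)\rho^2N\Big\}\le e^{-cN}+e^{cn}e^{-2cN}\le2e^{-cN}.
\]
Dividing $v$ by $\rho$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Define $\eta$ by $1-8\eta=e^{-1/(6\sa)}$. Outside an event of exponentially small probability, we have $\sigma_{\lfloor\beta n\rfloor}^2<(1-8\eta)N$ and the conclusion of Proposition~\ref{prop:l1} holds. Let $u=\uu^{(k)}$ with $k\le\beta n$. Then $\|Xu\|_2^2=\sigma_k^2<(1-8\eta)N$, which forces $\|u\|_1>\eps\sqrt n$. If $|I^c|\le\eps^2n/4$, the Cauchy--Schwarz inequality gives
\[
\eps\sqrt n<\|u_I\|_1+\|u_{I^c}\|_1\le\sqrt n\,\|u_I\|_2+\frac\eps2\sqrt n.
\]
The theorem follows with $\eps_0=\eps^2/4$ and $\delta_0=\eps/2$.
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

It remains to prove \eqref{eq:avg} and \eqref{eq:fourier}. Here $F$, $\psi$ and $D_r$ are as in \eqref{eq:defs}, and no tail or moment condition is imposed on $\xi$.

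\begin{lemma}\label{lem:avg}
Let $V\subset\R^n$ be a nonempty, deterministic compact set, let $r>0$, and put $W=V+Q_r$. Then \eqref{eq:avg} holds for all $s,b\ge0$.
\end{lemma}

\begin{proof}
Fix $X$ and $v\in V$. Let $z$ be uniform on $Q_r$, and write $\E_z$ for the average over $z$. The coordinates of $z$ are independent and centred, with variance at most $r^2$. By concavity of the logarithm,
\[
\E_z\log\big(1+\langle X_i,v+z\rangle^2\big)
\le\log\Big(1+\langle X_i,v\rangle^2+r^2\sum_jx_{ij}^2\Big)
\le\langle X_i,v\rangle^2+\sum_j\log(1+r^2x_{ij}^2).
\]
The last step uses $1+\sum_ly_l\le\prod_l(1+y_l)$ for $y_l\ge0$, and $\log(1+y)\le y$. Summing over $i$ and using convexity of the exponential, we get
\[
\frac1{\vol Q_r}\int_WF(w)\,dw\ge\E_zF(v+z)\ge\exp\big(\E_z\log F(v+z)\big)\ge\frac{e^{-\|Xv\|_2^2}}{D_r}.
\]
The left side does not depend on $v$. It is at least $e^{-(s+b)N}$ if $\min_V\|Xv\|_2^2\le sN$ and $D_r\le e^{bN}$. The rows of $X$ are i.i.d., so $\E F(w)=\psi(w)^N$, and the expectation of the left side is at most $(\vol W/\vol Q_r)\sup_W\psi^N$. Markov's inequality gives \eqref{eq:avg}.
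\end{proof}

\begin{lemma}\label{lem:fourier}
Let $p,\gamma,t_0>0$, and suppose that $|\varphi(t)|\le e^{-\gamma|t|^p}$ for $|t|\le t_0$. Then \eqref{eq:fourier} holds for all $w\ne0$.
\end{lemma}

\begin{proof}
The identity $(1+y^2)^{-1}=\int_0^\infty e^{-t}\cos(ty)\,dt$ and the independence of the entries give
\[
\psi(w)=\int_0^\infty e^{-t}\,\mathrm{Re}\prod_{j=1}^n\varphi(tw_j)\,dt.
\]
The product has modulus at most $\exp(-\gamma t^p\|w\|_p^p)$ for $t\le t_0/\|w\|_\infty$, and at most $1$ for larger $t$.
\end{proof}

\end{document}
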